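\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Mult}{Mult}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The polynomial Bishop-Phelps theorem in prescribed degrees]{The Bishop-Phelps theorem for polynomials and multilinear forms in prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B04, 46G25}
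\keywords{Banach space, norm-attaining polynomial, norm-attaining multilinear form, Bishop-Phelps theorem, property $\alpha$.}

\begin{abstract}
We determine all possible sets of degrees in which the Bishop-Phelps theorem holds for polynomials and for multilinear forms on a real Banach space. Given a set $A$ of positive integers containing $1$ and given $m\in\N\cup\{\infty\}$, we construct a separable real Banach space on which the norm-attaining $N$-homogeneous polynomials are dense exactly when $N\in A$, and the norm-attaining $N$-linear forms are dense exactly when $N\leq m$. For $m=\infty$ the space has Schachermayer's property $\alpha$. In particular, the polynomial theorem need not pass from a degree to a lower one, and it neither implies nor follows from the multilinear theorem.
\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps \cite{BP} proved in 1961 that the norm-attaining functionals are dense in the dual of every Banach space. The corresponding problem for operators goes back to Lindenstrauss \cite{Lin}, and those for multilinear forms and polynomials to Aron, Finet and Werner \cite{AFW} and to Choi and Kim \cite{CK}. An account of the subject is given in \cite{Aco}.

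We first fix some notation. All Banach spaces in this paper are real. The closed unit ball, the unit sphere and the dual of $X$ are $B_X$, $S_X$ and $X^*$. By $\mathcal{P}(^NX)$ and $\mathcal{L}(^NX)$ we denote the spaces of continuous $N$-homogeneous polynomials and of continuous $N$-linear forms on $X$, normed by the supremum of the absolute value over $B_X$ and over $B_X^N$, respectively. An element \emph{attains its norm} if this supremum is a maximum. We put
\begin{align*}
\Pol(X)&=\{N\in\N\,:\,\text{the norm-attaining elements are dense in }\mathcal{P}(^NX)\},\\
\Mult(X)&=\{N\in\N\,:\,\text{the norm-attaining elements are dense in }\mathcal{L}(^NX)\}.
\end{align*}
Thus the Bishop-Phelps theorem says that $1$ belongs to both sets. The following notion is due to Schachermayer \cite{Sch}.

\begin{definition}
A Banach space $X$ has \emph{property $\alpha$} if there are families $(x_\lambda)$ in $S_X$ and $(x_\lambda^*)$ in $S_{X^*}$ and a constant $\varrho<1$ such that $x_\lambda^*(x_\lambda)=1$, $|x_\lambda^*(x_\mu)|\leq\varrho$ for $\lambda\neq\mu$, and $B_X$ is the closed absolutely convex hull of the points $x_\lambda$.
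\end{definition}

Let us review what is known about the two sets. If $X$ has the Radon-Nikod\'ym property, then $\Pol(X)=\Mult(X)=\N$ \cite{AFW,CK}. Property $\alpha$ gives $\Mult(X)=\N$ \cite{AFW}; see \cite{PS} for further conditions of this kind. For polynomials, Choi, Lee and Song \cite{CLS} obtained $\Pol(X)=\N$ when a set of uniformly strongly exposed points is dense in $S_X$. The first counterexample, both for bilinear forms and for $2$-homogeneous polynomials, was given by Acosta, Aguirre and Pay\'a \cite{AAP} on a space used earlier by Gowers \cite{Gow}. Choi \cite{Choi} then showed that $2\notin\Mult(L_1[0,1])$. If the norm is only required to be attained in the bidual, denseness holds in every degree on every space. This is due to Acosta, Garc\'ia and Maestre \cite{AcGM} for multilinear forms and, after the partial results of \cite{AGM,CLM}, to Falc\'o \cite{Fal} for polynomials.

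The result closest to ours is that of Jim\'enez Sevilla and Pay\'a \cite[Theorems 2.6 and 3.2]{JP}. For the canonical predual $X=d_*(w,1)$ of a Lorentz sequence space they proved that
\[
\Pol(X)=\Mult(X)=\{N\in\N\,:\,w\notin\ell_N\}.
\]
Hence every set $\{1,\dots,m\}$ occurs as the common value of $\Pol(X)$ and $\Mult(X)$. The set $\Mult(X)$ is always an initial segment of $\N$, because one may freeze a variable (see Proposition~\ref{prop:segment}). This argument is not available for polynomials and, to the best of our knowledge, the following questions have remained open.
\begin{itemize}
\item Does $N+1\in\Pol(X)$ imply $N\in\Pol(X)$?
\item Is one of the sets $\Pol(X)$ and $\Mult(X)$ always contained in the other?
\item Does property $\alpha$ imply $\Pol(X)=\N$?
\end{itemize}
We answer all three in the negative by describing every pair $(\Pol(X),\Mult(X))$ that can occur.

\begin{theorem}\label{thm:main}
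Let $A\subset\N$ with $1\in A$ and let $m\in\N\cup\{\infty\}$. Then there is a separable real Banach space $X$ such that
\[
\Pol(X)=A\qquad\text{and}\qquad \Mult(X)=\{N\in\N\,:\,N\leq m\}.
\]
If $m=\infty$, then $X$ can be chosen with property $\alpha$.
\end{theorem}

Three particular cases are collected below.

\begin{corollary}
Each of the following occurs for some separable real Banach space $X$.
\begin{itemize}
\item[(1)] The polynomial Bishop-Phelps theorem fails in one prescribed degree $N\geq2$ and holds in all other degrees.
\item[(2)] $X$ has property $\alpha$ and $\Mult(X)=\N$, but $\Pol(X)=\{1\}$.
\item[(3)] $\Pol(X)=\N$, but $\Mult(X)=\{1\}$.
\end{itemize}
\end{corollary}

Section~\ref{sec:preliminary} contains the general tools. In Section~\ref{sec:sets} we build, for each $N\geq2$, a closed convex set from nonnegative functions on a tree. Every point of this set admits small displacements which increase a certain polynomial of degree $N$, and no small perturbation of degree $N$ can prevent this. Polynomials of lower degree depend essentially on finitely many coordinates, while in higher degree there is a polynomial which controls the whole tail of a point. In Section~\ref{sec:polynomials} we place countably many such sets as faces of one unit ball. The ball is designed so that, after a small perturbation, the norm of a polynomial is computed on the convex hull of a single face and finitely many points. Section~\ref{sec:multilinear} treats multilinear forms and completes the proof of Theorem~\ref{thm:main}.

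Real scalars are used in an essential way. We do not know whether Theorem~\ref{thm:main} is true for complex spaces.

\section{Some preliminary results}\label{sec:preliminary}

By polarization, for every $M\in\N$ there is a constant $K=K(M)\geq1$ such that
\begin{equation}\label{eq:K}
|P(x)-P(y)|\leq K\|P\|\,\|x-y\|\quad\text{and}\quad |D^2P(x)(h,h)|\leq K\|P\|\,\|h\|^2
\end{equation}
for all $P\in\mathcal{P}(^MX)$, $x,y\in B_X$ and $h\in X$. We also use continuous polynomials of degree at most $M$ which are not homogeneous. For these, convergence and boundedness refer to the norms of the homogeneous components. A \emph{multiaffine function} on $E_1\times\dots\times E_k$ is a sum, over the subsets $\Lambda$ of $\{1,\dots,k\}$, of continuous multilinear forms in the variables indexed by $\Lambda$, the empty set contributing a constant. Here too convergence refers to the norms of the components.

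We include the short proof of the following known fact.

\begin{proposition}\label{prop:segment}
If $N\in\N$ and $N+1\in\Mult(X)$, then $N\in\Mult(X)$.
\end{proposition}

\begin{proof}
Let $\Phi\in\mathcal{L}(^NX)$ have norm one, let $f\in S_{X^*}$ and let $0<\eps<1/2$. Take $\Psi\in\mathcal{L}(^{N+1}X)$ with $\|\Psi-\Phi\otimes f\|<\eps$ which attains its norm at $(x_1,\dots,x_N,y)$. Then $|f(y)|>1-2\eps$. The form $\Psi(\,\cdot\,,y)/f(y)$ attains its norm, and its distance to $\Phi$ is at most $\eps/(1-2\eps)$.
\end{proof}

A \emph{sequence space} is a Banach space with a normalized $1$-unconditional basis indexed by a countable, possibly finite, set. It always comes with a sequence $(\pi_n)$ of coordinate projections, associated with finite sets increasing to the whole index set, and we put $\pi_0=0$. The space has an \emph{upper $q$-estimate} if $\|\sum x_k\|^q\leq\sum\|x_k\|^q$ for every finite family of disjointly supported vectors. This property passes to smaller values of $q$ and to finite $\ell_\infty$-sums. The next lemma is a form of a classical result of Pe\l czy\'nski \cite{Pel}; see also \cite{AF}.

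\begin{lemma}\label{lem:upper}
For $1\leq l\leq N$, let $E_l$ be a sequence space with an upper $q_l$-estimate, where $\sum_l 1/q_l<1$. Let $\Phi$ be a continuous $N$-linear form on $E_1\times\dots\times E_N$.
\begin{itemize}
\item[(a)] If $(x^l_k)_k$ is a disjointly supported sequence in $B_{E_l}$ for each $l$, then $\Phi(x^1_k,\dots,x^N_k)\to0$.
\item[(b)] $\|\Phi-\Phi\circ(\pi_n,\dots,\pi_n)\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $J\subset\N$ be finite and let $\sigma_k$ be the sign of $\Phi(x^1_k,\dots,x^N_k)$. Take independent random signs $\eps^l_k$ for $l<N$ and $k\in J$, and put $\eps^N_k=\sigma_k\prod_{l<N}\eps_k^l$. Then
\[
\sum_{k\in J}|\Phi(x^1_k,\dots,x^N_k)|=\mathbb{E}\,\Phi\Big(\sum_{k\in J}\eps^1_kx^1_k,\dots,\sum_{k\in J}\eps^N_kx^N_k\Big)\leq\|\Phi\|\,|J|^{\sum_l1/q_l}.
\]
As the exponent is less than $1$, only finitely many terms exceed a given positive number.

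(b) Put $\Phi_n=\Phi\circ(\Id-\pi_n,\dots,\Id-\pi_n)$. The norms $\|\Phi_n\|$ decrease. They tend to $0$, since otherwise we could choose successively finitely supported vectors contradicting (a). The form $\Phi-\Phi_n$ is a finite sum of products of a coordinate functional in one variable and an $(N-1)$-linear form in the others. By induction on $N$, it follows that $\Phi$ is a limit of forms depending on finitely many coordinates. This gives (b), because the projections $\pi_n$ are contractive.
\end{proof}

\begin{definition}
Let $f\in S_{X^*}$ and let $S$ be a nonempty closed convex subset of $B_X$ on which $f=1$. We call $(f,S)$ a \emph{sharp face} if $B_X$ is the closed convex hull of $S\cup\{x\in B_X: f(x)\leq 3/4\}$.
\end{definition}

Suppose that $x=(1-\sigma)y+\sigma d$ with $\sigma\in[0,1]$, $y\in S$, $d\in B_X$ and $f(d)\leq3/4$. Then $f(x)\leq1-\sigma/4$ and $\|x-y\|\leq2\sigma$. So a sharp face satisfies
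\begin{equation}\label{eq:sharp}
\dist(x,S)\leq 8\,(1-f(x))\qquad(x\in B_X).
\end{equation}
The last two lemmas of this section reduce norm attainment to a problem on a sharp face. The first one will be used for the positive results.

\begin{lemma}\label{lem:pin}
Given $M\in\N$ and $0<\eps<1$, there is $0<\eta<\eps/3$ with the following property. Let $(f,S)$ be a sharp face, and let $P\in\mathcal{P}(^MX)$ satisfy $\|P\|=1$ and $\sup_SP>1-\eta$. Then $\|Q\|=\sup_SQ$ for every $Q\in\mathcal{P}(^MX)$ with $\|Q-P-\eps f^M\|<\eta$.
\end{lemma}

\begin{proof}
Choose $0<\eta<\eps/3$ so small that $12\eta/\eps+\sqrt\eta\leq1$ and
\begin{equation}\label{eq:eta}
(3+2K)\sqrt\eta+24K\eta/\eps+2K\eta\leq\eps/4.
\end{equation}
Write $Q=P+\eps f^M+R$ and $b=\sup_SQ$, so that $b>1+\eps-2\eta$. Suppose that $|Q(x)|>b$ for some $x\in B_X$. Then $|f(x)|\geq|f(x)|^M>1-3\eta/\eps$. Replacing $x$ by $-x$ if necessary and then by a nearby point, we may assume that $f(x)>1-3\eta/\eps>0$ and that $x=(1-\sigma)y+\sigma d$ as above. In particular $\sigma<12\eta/\eps$. Since $Q(x)\geq-1-\eta>-b$, we have $Q(x)>b$, and hence $P(x)>1-3\eta$.

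The function $\psi(u)=P((1-u)y+ud)$ satisfies $\psi\leq1$ and $|\psi''|\leq4K$ on $[0,1]$. Therefore
\[
3\eta>\psi(\sigma+\sqrt\eta)-\psi(\sigma)\geq\sqrt\eta\,\psi'(\sigma)-2K\eta,
\]
which gives $\psi'(\sigma)\leq(3+2K)\sqrt\eta$. Moreover,
\[
P(x)-P(y)\leq\sigma\psi'(\sigma)+2K\sigma^2,\quad R(x)-R(y)\leq2K\eta\sigma,\quad f(x)^M-1\leq-\sigma/4.
\]
By \eqref{eq:eta} we get $Q(x)\leq Q(y)\leq b$, a contradiction.
\end{proof}

The second one will be used for the negative results.

\begin{lemma}\label{lem:attain}
\begin{itemize}
\item[(a)] Let $(f,S)$ be a sharp face. If $Q\in\mathcal{P}(^NX)$ attains its norm and $\|Q-f^N\|<1/(9K(N))$, then $Q$ attains its supremum over $S$.
\item[(b)] Let $(f_l,S_l)$, $1\leq l\leq k$, be sharp faces. If $\Phi\in\mathcal{L}(^kX)$ attains its norm and $\|\Phi-f_1\otimes\dots\otimes f_k\|<1/(9k)$, then $\Phi$ attains its supremum over $S_1\times\dots\times S_k$.
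\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x\in B_X$ satisfy $|Q(x)|=\|Q\|$ and $f(x)\geq0$. As $Q(x)>-1/9$ and $\|Q\|>8/9$, we have $Q(x)=\|Q\|$. If $d=1-f(x)$ were positive, \eqref{eq:sharp} would give $y\in S$ with $\|x-y\|\leq9d$, and then
\[
Q(y)-Q(x)\geq d-9Kd\,\|Q-f^N\|>0.
\]
This is impossible. So $f(x)=1$, and $x\in S$ by \eqref{eq:sharp}.

(b) In the same way, $\Phi(x_1,\dots,x_k)=\|\Phi\|$ for some $x_l\in B_X$ with $f_l(x_l)\geq0$. If $d=\max_l(1-f_l(x_l))$ were positive, we could take $y_l\in S_l$ with $\|x_l-y_l\|\leq9d$. Passing from $(x_l)$ to $(y_l)$ would increase $\Phi$ by at least $d-9kd\,\|\Phi-f_1\otimes\dots\otimes f_k\|>0$. Hence $x_l\in S_l$ for every $l$.
\end{proof}

\section{Convex sets on which attainment fails in one degree}\label{sec:sets}

In this section we construct the convex sets which will later become faces of a unit ball. The properties that we need are isolated in a definition.

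\begin{definition}\label{def:block}
A \emph{block} is a pair $(E,G)$, where $E$ is a sequence space and $G\subset2B_E$ is a closed convex set with $0\in G$ and $\pi_n(G)\subset G$ for all $n$. Given $M\in\N$, the block is \emph{$M$-regular} if one of the following conditions holds.
\begin{itemize}
\item[(U)] $E$ has an upper $q$-estimate for some $q>M$.
\item[(T)] There is a bounded sequence $(\Pi_n)$ of polynomials of degree at most $M$ on $E$ such that $\Pi_n(0)=0$, $\Pi_n=\Pi_n\circ(\Id-\pi_n)$ and $\Pi_n\geq0$ on $G$, and such that for every $r>0$ there is $\delta>0$ with
\[
\Pi_n(z)\geq\delta\quad\text{whenever } n\in\N,\ z\in G \text{ and } \|z-\pi_nz\|\geq r.
\]
\end{itemize}
The block is \emph{pointed} if there are sequences $(g_j)$ in $G$ and $(g_j^*)$ in $B_{E^*}$ such that $G=\overline{\conv}\{g_j:j\in\N\}$, $g_j^*(g_j)=1$, and $0\leq g_j^*(g_l)\leq1/2$ for $l\neq j$.
\end{definition}

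We shall prove the following two results.

\begin{theorem}\label{thm:polblock}
For every $N\geq2$ there are a pointed block $(E,G)$ and a polynomial $R\in\mathcal{P}(^NE)$ such that:
\begin{itemize}
\item[(a)] the block is $M$-regular for every $M\neq N$;
\item[(b)] no polynomial of degree at most $N$ which is close enough to $R$ attains its supremum over $G$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:multblock}
For every $k\geq2$ there are blocks $(E_1,G_1),\dots,(E_k,G_k)$ and a continuous $k$-linear form $R$ on $E_1\times\dots\times E_k$ such that:
\begin{itemize}
\item[(a)] each block is $M$-regular for every $M\in\N$, and each $E_l$ has an upper $q$-estimate for some $q>k-1$;
\item[(b)] no multiaffine function which is close enough to $R$ attains its supremum over $G_1\times\dots\times G_k$.
\end{itemize}
\end{theorem}

Both proofs rest on one lemma, for which we need some notation. Let $T$ be the set of nonempty finite sequences of positive integers, ordered by extension. We write $|s|$ for the length of $s$, and $t^+$ for the set of immediate successors of $t\in T\cup\{\emptyset\}$. Let $T_n$ be the finite set of nodes whose length and entries are at most $n$, with $T_0=\emptyset$. On every space of functions on $T$, the projection $\pi_n$ is the restriction to $T_n$.

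For an integer $p\geq2$, let $Y_p$ be the completion of $c_{00}(T)$ under the norm
\[
\|x\|=\sup\Big\{\Big(\sum_{s\in\mathcal{A}}|x(s)|^p\Big)^{1/p}\,:\,\mathcal{A}\subset T\text{ is an antichain}\Big\}.
\]
This is Rosenthal's stopping time space (see \cite{KL} for background), taken over an infinitely branching tree. With its unit vectors $(e_s)$, it is a sequence space with an upper $p$-estimate. Hence, for real $1<q<p$, the space
\[
E_{p,q}=Y_p\oplus_\infty\ell_q(T)
\]
has an upper $q$-estimate. Convex sets defined by flows on a tree are familiar from the study of the Radon-Nikod\'ym property; see for instance \cite{AOR}. We use the following variant.

\begin{lemma}\label{lem:tree}
There is a set $C=C_{p,q}$ in the unit ball of $E_{p,q}$ such that $(E_{p,q},C)$ is a block satisfying \textup{(T)} for $M=p$, with the following additional property. For every $z\in C$ there is $\tau\in(0,1]$ such that, for every $\eps>0$, one can find $\beta\in(0,1]$ and infinitely many $s\in T$ with
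\begin{equation}\label{eq:move}
\dist\big(z+\tau(e_s,\beta e_s),\,C\big)\leq\eps\beta^q.
\end{equation}
\end{lemma}

\begin{proof}
Choose numbers $\theta_s\in\{1,1/2,1/3,\dots\}$, $s\in T$, so that each of these values is taken infinitely often on each set $t^+$. Put
\[
a_s=2^{-|s|}\theta_s^{\,p-1},\qquad b_s=2^{-|s|}\theta_s^{\,p-q}.
\]
With the convention $x(\emptyset)=1$, let $C$ be the set of all $(x,y)\in E_{p,q}$ such that $x\geq0$, $y(s)=b_s^{1/q}x(s)$ for all $s\in T$, and
\begin{equation}\label{eq:flow}
\Big(\sum_{s\in t^+}x(s)^p\Big)^{1/p}\leq x(t)\quad(t\in T\cup\{\emptyset\}),\qquad\qquad \sum_{s\in T}a_sx(s)\leq1.
\end{equation}
This set is convex, contains $0$ and is invariant under each $\pi_n$. It is closed by Fatou's lemma.

Let $(x,y)\in C$. If $\mathcal{A}\subset T$ is an antichain of nodes which extend or equal $t$, then $\sum_{s\in\mathcal{A}}x(s)^p\leq x(t)^p$. Indeed, it is enough to consider finite $\mathcal{A}$, for which this follows from \eqref{eq:flow} by induction on $\max_{s\in\mathcal{A}}|s|-|t|$. Taking $t=\emptyset$ we get $\|x\|\leq1$.

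Let $\partial_n$ be the antichain of minimal nodes of $T\setminus T_n$, and define on $E_{p,q}$
\[
\Pi_n(x,y)=\sum_{s\in\partial_n}x(s)^p.
\]
This is a $p$-homogeneous polynomial of norm at most one. It is nonnegative on $C$ and does not depend on the coordinates in $T_n$. Every node outside $T_n$ extends or equals exactly one node of $\partial_n$, so
\begin{equation}\label{eq:tailx}
\|x-\pi_nx\|^p\leq\Pi_n(x,y)\qquad\big((x,y)\in C\big).
\end{equation}
With $\vartheta=(q-1)/(p-1)$ we have $b_sx(s)^q=(a_sx(s))^{1-\vartheta}(2^{-|s|}x(s)^p)^\vartheta$. Since the levels of $T$ are antichains, H\"older's inequality and \eqref{eq:flow} give, for $(x,y)\in C$ and $n\geq0$,
\begin{equation}\label{eq:taily}
\|y-\pi_ny\|^q\leq\Big(\sum_{s\notin T_n}2^{-|s|}x(s)^p\Big)^{\vartheta}\leq\|x-\pi_nx\|^{p\vartheta}.
\end{equation}
The case $n=0$ shows that $C$ lies in the unit ball. Condition (T) follows from \eqref{eq:tailx} and \eqref{eq:taily}.

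Finally, fix $z=(x,y)\in C$. The first inequality in \eqref{eq:flow} is strict for some $t$. Otherwise $\sum_{|s|=n+1}x(s)^p=1$ for every $n$, which contradicts $\|x-\pi_nx\|\to0$. For such a $t$, put
\[
\tau=x(t)-\Big(\sum_{s\in t^+}x(s)^p\Big)^{1/p}\in(0,1].
\]
Let $s\in t^+$. The vector $x+\tau e_s$ satisfies the first group of inequalities in \eqref{eq:flow}, and so $(x+\tau e_s)/(1+a_s)$ satisfies all of \eqref{eq:flow}. Thus $z+\tau(e_s,b_s^{1/q}e_s)$ belongs to $(1+a_s)C$, and its distance to $C$ is at most $a_s=\theta_s^{\,q-1}b_s$. Given $\eps>0$, take $j\in\N$ with $j^{1-q}\leq\eps$. For the infinitely many $s\in t^+$ with $\theta_s=1/j$, the number $\beta=b_s^{1/q}$ is the same, and \eqref{eq:move} holds.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:polblock}]
Let $C=C_{N+1,N}$ and
\[
E=E_{N+1,N}\oplus_\infty\ell_N,\qquad H=\{h\in\ell_N\,:\,h\geq0,\ \|h\|\leq1/2\}.
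\]
On the last summand, $\pi_n$ keeps the first $n$ coordinates. We write the elements of $E$ as $(x,y,h)$. The set $C\times H$ has a countable dense subset consisting of finitely supported vectors. Choose a sequence $(z_j)$ in $C\times H$ in which each of these vectors occurs infinitely often. Inserting zeros if necessary, we arrange that $z_j=\pi_{j-1}z_j$. Define
\[
g_j=z_j+(0,0,e_j),\qquad g_j^*(x,y,h)=h(j),\qquad G=\overline{\conv}\{g_j:j\in\N\}.
\]
Long averages of distinct unit vectors of $\ell_N$ have small norm. Hence
\[
C\times H\subset G\subset C\times\{h\in\ell_N\,:\,h\geq0,\ \|h\|\leq3/2\}.
\]
Also, $\pi_ng_j=g_j$ for $j\leq n$, and $\pi_ng_j=\pi_nz_j\in C\times H$ for $j>n$. So $(E,G)$ is a block, and the functionals $g_j^*$ show that it is pointed.

The space $E$ has an upper $N$-estimate, which gives (U) for $M<N$. For $M>N$, condition (T) holds with the polynomials $\Pi_n(x,y)+\sum_{j>n}h(j)^N$. This proves (a).

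To prove (b), put
\[
R(x,y,h)=\sum_{s\in T}y(s)^N-4^N\sum_{j=1}^\infty h(j)^N.
\]
Let $Q$ be a polynomial of degree at most $N$, with $N$-homogeneous component $Q_N$, such that $|Q-R|\leq1$ on $G$ and $\|Q_N-R\|\leq1/2$. Suppose that $Q$ attains its supremum over $G$ at $z=(x,y,h)$. Then
\[
1-4^N\|h\|^N\geq R(z)\geq Q(0)-1\geq-2,
\]
so $h\in H$. Apply Lemma~\ref{lem:tree} to $(x,y)$ to get $\tau$. Given $\eps>0$, take $\beta$ and infinitely many nodes $s$ as in \eqref{eq:move}, and put
\[
z_s'=z+\tau(e_s,0,0)+\tau\beta(0,e_s,0).
\]
As $C\times H\subset G$, we have $\dist(z_s',G)\leq\eps\beta^N$. If $L$ is a Lipschitz constant of $Q$ on $2B_E$, it follows that
\begin{equation}\label{eq:polupper}
Q(z_s')-Q(z)\leq L\eps\beta^N.
\end{equation}

On the other hand, expanding $Q$ around $z$ we obtain
\[
Q(z_s')-Q(z)=\sum_{1\leq i+j\leq N}\tau^{i+j}\beta^j\,\Phi_{i,j}(e_s,\dots,e_s),
\]
where $\Phi_{i,j}$ is a continuous multilinear form on $Y_{N+1}^{\,i}\times\ell_N(T)^j$ which does not depend on $s$. Unless $(i,j)=(0,N)$, we have $i/(N+1)+j/N<1$, and the corresponding term tends to $0$ along our nodes by Lemma~\ref{lem:upper}(a). The remaining term is
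\[
\tau^N\beta^NQ_N(0,e_s,0)\geq\tau^N\beta^N/2.
\]
Comparing with \eqref{eq:polupper}, we get $\tau^N\leq2L\eps$. Neither $\tau$ nor $L$ depends on $\eps$, so this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multblock}]
Put $q=k(k+1)/(k+2)$, $r_l=k$ for $2\leq l<k$, and $r_k=k+1$. Then
\[
k-1<q<k\qquad\text{and}\qquad\frac1q+\sum_{l=2}^k\frac1{r_l}=1.
\]
Let $(E_1,G_1)=(E_{k,q},C_{k,q})$. This block satisfies (U) for $M\leq k-1$ and (T) for $M\geq k$. For $l\geq2$, let $E_l=\ell_{r_l}(T)$ and let $G_l$ be the positive part of its unit ball. This block satisfies (U) for $M<r_l$. It satisfies (T) for $M\geq r_l$, with $\Pi_n(h)=\sum_{s\notin T_n}h(s)^{r_l}$. Hence (a) holds.

By H\"older's inequality, the form
\[
R\big((x,y),h_2,\dots,h_k\big)=\sum_{s\in T}y(s)h_2(s)\cdots h_k(s)
\]
is continuous. Let $Q$ be a multiaffine function whose $k$-linear component $Q_k$ satisfies $\|Q_k-R\|\leq1/2$. Suppose that $Q$ attains its supremum over $G_1\times\dots\times G_k$ at $\omega=(z,h_2,\dots,h_k)$. Let $L$ be a Lipschitz constant of $Q$ on $\prod_l2B_{E_l}$ for the maximum norm. Take $\tau$ for the point $z$ from Lemma~\ref{lem:tree}. Given $0<\eps<1$, take $\beta$ and infinitely many nodes $s$ as in \eqref{eq:move}. Put $\xi=\eps\beta^q$ and
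\[
\omega_s=\big(z+\tau(e_s,0)+\tau\beta(0,e_s),\ h_2+\xi^{1/r_2}e_s,\ \dots,\ h_k+\xi^{1/r_k}e_s\big).
\]
Along our nodes, $\|h_l+\xi^{1/r_l}e_s\|^{r_l}\to\|h_l\|^{r_l}+\xi\leq1+\xi$. Together with \eqref{eq:move}, this gives $\limsup_s\dist(\omega_s,\prod_lG_l)\leq\xi$, and therefore
\[
\limsup_s\big(Q(\omega_s)-Q(\omega)\big)\leq L\xi.
\]

Now expand $Q(\omega_s)-Q(\omega)$. Each term is the value at $(e_s,\dots,e_s)$ of a fixed multilinear form. The factors of its domain are some of the spaces $\ell_{r_l}(T)$, together with at most one of $Y_k$ and $\ell_q(T)$. The reciprocals of the exponents add up to less than $1$, except when the factors are $\ell_q(T)$ and all the $\ell_{r_l}(T)$. By Lemma~\ref{lem:upper}(a), all terms tend to $0$ except
\[
\tau\beta\,\xi^{1-1/q}\,Q_k\big((0,e_s),e_s,\dots,e_s\big)\geq\tfrac12\,\tau\,\eps^{-1/q}\,\xi.
\]
Thus $\tau\leq2L\eps^{1/q}$ for every $0<\eps<1$, a contradiction.
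\end{proof}

\section{The Bishop-Phelps theorem for polynomials}\label{sec:polynomials}

Throughout this section and the next one, $(E_i,G_i)_{i\in I}$ is a nonempty countable family of blocks and $\kappa=1/100$. We associate with this family a Banach space $X$ as follows. Let
\[
Z=\Big[\bigoplus_{i\in I}\big(\R u_i\oplus_\infty E_i\big)\Big]_{c_0},
\]
where the $u_i$ are new unit vectors with coordinate functionals $u_i^*$, and put
\[
F_i=u_i+\kappa G_i\subset B_Z.
\]
Let $W$ be the set of finitely supported $w\in B_Z$ such that $u_i^*(w)\in\{-1,0,1\}$ for all $i$ and $u_i^*(w)\neq0$ for some $i$. Its closed convex hull is $B_Z$. Fix a dense sequence $(w_j)$ in $W$ in which every term is repeated infinitely often.

Let $X=Z\oplus\ell_1$. From now on, $(e_j)$ is the basis of this copy of $\ell_1$ and $(e_j^*)$ are its coordinate functionals. We write $\Theta_i$ for the coordinate projection of $X$ onto $E_i$. A \emph{vertex} is a vector of the form
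\[
\tfrac34w+\sigma e_j\qquad\big(j\in\N,\ w\in\{w_j,-w_j\},\ \sigma\in\{1,-1\}\big).
\]
We call $w$ its \emph{base}, $j$ its \emph{label} and $\sigma$ its \emph{sign}. Let $\mathcal{G}$ be the union of all the sets $F_i$ and $-F_i$ and the set of all vertices. We equip $X$ with the norm whose unit ball is
\[
B_X=\overline{\conv}\,\mathcal{G}.
\]
The set $\mathcal{G}$ is symmetric and
\begin{equation}\label{eq:ball}
\tfrac34B_Z\cup B_{\ell_1}\subset B_X\subset B_Z+B_{\ell_1}.
\end{equation}
So this norm is equivalent to the direct sum norm, and $X$ is a separable Banach space. Each $(u_i^*,F_i)$ is a sharp face, since $u_i^*\leq3/4$ on $\mathcal{G}\setminus F_i$.

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm:pol}
\begin{itemize}
\item[(a)] If all the blocks are $M$-regular, then $M\in\Pol(X)$.
\item[(b)] Suppose that there are $i\in I$ and $R\in\mathcal{P}(^NE_i)$ such that no polynomial of degree at most $N$ which is close enough to $R$ attains its supremum over $G_i$. Then $N\notin\Pol(X)$.
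\end{itemize}
\end{theorem}

A polynomial need not approach its norm on $\mathcal{G}$, so convex combinations have to be taken into account. The next lemma shows that only very special ones matter. Its first step is the usual argument with convex combinations from the Bishop-Phelps-Bollob\'as theory \cite[Lemma~3.3]{AAGM}. The choice of signs in its third step reflects the absence of separating polynomials on $\ell_1$ \cite{Kur}.

\begin{lemma}\label{lem:local}
Let $P\in\mathcal{P}(^MX)$ with $\|P\|=1$ and let $0<\eta<1$. Then there is a sharp face $(f,S)$ such that $\sup_S|P|>1-\eta$ and
\[
S=\conv V\qquad\text{or}\qquad S=\conv(F_i\cup V)
\]
for some $i\in I$ and some finite set $V$ of vertices.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $0<\eta_0<\kappa$. Take a finite convex combination $x=\sum_k\mu_kz_k$ of elements of $\mathcal{G}$ with $|P(x)|>1-\eta_0$. Then $\|x\|>1-\eta_0$, so $\varphi(x)>1-\eta_0$ for some $\varphi\in S_{X^*}$. The terms with $\varphi(z_k)\leq1-\kappa$ have total weight less than $\eta_0/\kappa$. Discarding them and normalizing the other weights moves $x$ by at most $2\eta_0/\kappa$. By \eqref{eq:K}, if $\eta_0$ is small enough we may therefore assume that
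\[
|P(x)|>1-\eta/2\qquad\text{and}\qquad\varphi(z_k)>0.99\ \text{ for all }k.
\]

\emph{Step 2.} We claim that, after replacing $x$, the $z_k$ and $\varphi$ by their negatives if necessary, one of the following holds.
\begin{itemize}
\item[(I)] All the $z_k$ are vertices.
\item[(II)] There is $i\in I$ such that each $z_k$ either belongs to $F_i$ or is a vertex whose base $w$ satisfies $u_i^*(w)\geq0$.
\end{itemize}
If (I) fails, we may assume that some $z_k$ belongs to some $F_i$. By \eqref{eq:ball}, the restriction of $\varphi$ to $Z$ has norm at most $4/3$ for the original norm of $Z$. Since $\|z_k-u_i\|_Z\leq2\kappa$, we get $\varphi(u_i)>0.96$. As $Z=\R u_i\oplus_\infty(Z\cap\ker u_i^*)$, it follows that $|\varphi|<0.4$ on $B_Z\cap\ker u_i^*$. This excludes the sets $\pm F_{i'}$ for $i'\neq i$. It also shows that $\varphi(w)<-0.56$ whenever $w\in B_Z$ and $u_i^*(w)=-1$. So $\varphi$ is negative on $-F_i$, and it is less than $1-0.42$ at every vertex whose base satisfies $u_i^*(w)=-1$. Hence (II) holds.

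Replacing $P$ by $-P$ if necessary, we now have $P(x)>1-\eta/2$.

\emph{Step 3.} We modify $x$ so that each label occurs with only one sign. Suppose that the combination contains two terms $\mu(\frac34w+\sigma e_j)$ and $\mu'(\frac34w'-\sigma e_j)$ with $0<\mu\leq\mu'$. We rewrite their sum as
\[
\mu\cdot\tfrac34w+\mu\cdot\tfrac34w'+(\mu'-\mu)\big(\tfrac34w'-\sigma e_j\big).
\]
After finitely many such operations, no label occurs with both signs. The price is that the convex combination now also contains some unlabelled vectors $\frac34w$, where $w$ is the base of one of the original vertices.

Split each unlabelled term into $n$ equal parts, and treat these parts one after another. Consider a part $\nu\cdot\frac34w$, so that $\nu\leq1/n$, and let $y$ be the current value of the whole combination. Choose a label $j$, not used so far, with $w\in\{w_j,-w_j\}$. Replacing $\frac34w$ by the vertex $\frac34w\pm e_j$ moves $y$ to $y\pm\nu e_j$. Both points lie in $B_X$, so \eqref{eq:K} gives
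\[
\max_{\pm}P(y\pm\nu e_j)\geq\tfrac12\big(P(y+\nu e_j)+P(y-\nu e_j)\big)\geq P(y)-K\nu^2.
\]
We choose the better sign. The total loss over all the parts is at most $K/n$. For large $n$ we obtain a convex combination $x'$ of elements of $\mathcal{G}$ with $P(x')>1-\eta$. It still satisfies (I) or (II), and each label $j$ occurring in it has a single sign $\sigma_j$. Let $J$ be the finite set of these labels.

\emph{Step 4.} Define
\[
f=\sum_{j\in J}\sigma_je_j^*\quad\text{in case (I)},\qquad
f=u_i^*+\sum_{j\in J}\sigma_j\big(1-\tfrac34|u_i^*(w_j)|\big)e_j^*\quad\text{in case (II)}.
\]
At the vertices with label in $J$, the values of $f$ belong to $\{\pm1,\pm1/2\}$. At the other vertices they belong to $\{0,\pm3/4\}$. On the sets $\pm F_{i'}$ the functional $f$ vanishes, except that in case (II) it equals $\pm1$ on $\pm F_i$. Moreover, $f=1$ at every term of $x'$.

Let $V$ be the finite set of vertices at which $f=1$. Put $S=\conv V$ in case (I) and $S=\conv(F_i\cup V)$ in case (II). This set is closed, because $F_i$ is closed, bounded and convex and $V$ is finite. We have $\|f\|=1$, $f=1$ on $S$, and $f\leq3/4$ on $\mathcal{G}\setminus S$. So $(f,S)$ is a sharp face, and it contains $x'$.
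\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pol}]
(a) Let $P\in\mathcal{P}(^MX)$ have norm one and let $0<\eps<1$. Take $\eta$ from Lemma~\ref{lem:pin} and then $(f,S)$ from Lemma~\ref{lem:local}. Replacing $P$ by $-P$ if necessary, we have $\sup_SP>1-\eta$. Let $\mathcal{U}$ be the open ball of radius $\eta$ around $Q_0=P+\eps f^M$. Every $Q\in\mathcal{U}$ satisfies $\|Q-P\|<2\eps$ and $\|Q\|=\sup_SQ$. So it suffices to find $Q\in\mathcal{U}$ attaining its supremum over $S$. This is clear if $S=\conv V$, and we assume that $S=\conv(F_i\cup V)$.

Let $D$ be the finite-dimensional space spanned by $u_i$ and by the basis vectors outside $E_i$ which occur in the supports of the elements of $V$. Let $\rho$ be the coordinate projection of $X$ onto $D\oplus E_i$, and put $\rho_n=(\Id_D\oplus\pi_n)\rho$. We consider only those $n$ which are so large that $\rho_n$ fixes every element of $V$. Then $\rho_n(S)\subset S$, the set $S_n=\rho_n(S)=S\cap\rho_n(X)$ is compact, and $\rho_nx\to x$ for all $x\in S$.

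Suppose first that $(E_i,G_i)$ satisfies (U). We give $D$ the maximum norm of the coordinates. Then $D\oplus_\infty E_i$ has an upper $q$-estimate with $q>M$, and its norm is equivalent to the one inherited from $X$. By Lemma~\ref{lem:upper}(b), $\|Q_0\circ\rho_n-Q_0\circ\rho\|\to0$. Hence, for large $n$,
\[
Q=Q_0+Q_0\circ\rho_n-Q_0\circ\rho\in\mathcal{U}.
\]
For $x\in S$ we have $Q(x)=Q_0(\rho_nx)=Q(\rho_nx)$. Thus $\sup_SQ=\max_{S_n}Q$, as required.

Suppose now that $(E_i,G_i)$ satisfies (T). We use a category argument of the kind familiar from variational principles \cite{DGZ}; compare \cite{CLS}. Let $\Pi_{n,l}$ be the $l$-homogeneous component of $\Pi_n$ and put
\[
\widetilde\Pi_n(x)=\sum_{l=1}^Mf(x)^{M-l}\,\Pi_{n,l}(\Theta_ix/\kappa).
\]
This is a bounded sequence in $\mathcal{P}(^MX)$. Every $x\in S$ has the form $\nu(u_i+\kappa g)+v$, with $\nu\in[0,1]$, $g\in G_i$ and $v$ in the linear span of $V$. Then $\nu g\in G_i$ and
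\[
x-\rho_nx=\kappa(\Id-\pi_n)(\nu g),\qquad\widetilde\Pi_n(x)=\Pi_n(\nu g).
\]
Consequently $\widetilde\Pi_n$ vanishes on $S_n$. Moreover, for every $r>0$ there is $\delta>0$, independent of $n$, such that $\widetilde\Pi_n\geq\delta$ on
\[
S(n,r)=\{x\in S\,:\,\|x-\rho_nx\|\geq r\}.
\]
With the convention $\sup\emptyset=-\infty$, consider the open set
\[
\mathcal{O}_r=\Big\{Q\in\mathcal{U}\,:\,\sup_{S(n,r)}Q<\sup_SQ\ \text{ for some }n\Big\}.
\]
We check that it is dense in $\mathcal{U}$. Given $Q\in\mathcal{U}$ and $\lambda>0$, choose $n$ and $x_0\in S_n$ with $Q(x_0)>\sup_SQ-\lambda\delta$. The polynomial $Q-\lambda\widetilde\Pi_n$ is at most $\sup_SQ-\lambda\delta$ on $S(n,r)$, and it exceeds this number at $x_0$. As $(\widetilde\Pi_n)$ is bounded, for small $\lambda$ this polynomial lies in $\mathcal{O}_r$ and is as close to $Q$ as we wish.

By Baire's theorem there is $Q\in\bigcap_k\mathcal{O}_{1/k}$. For every $k$, a maximizing sequence for $Q$ on $S$ eventually stays within $1/k$ of one of the compact sets $S_n$. It is therefore totally bounded and has a convergent subsequence. Since $S$ is closed, $Q$ attains its supremum over $S$.

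(b) Put $P=(u_i^*)^N+\lambda\,R\circ\Theta_i$, where $\lambda>0$ is so small that $\|\lambda R\circ\Theta_i\|<1/(9K(N))$. With $Q\in\mathcal{P}(^NX)$ we associate the polynomial
\[
\widehat Q(z)=\frac{Q(u_i+\kappa z)-1}{\lambda\kappa^N}\qquad(z\in E_i),
\]
which has degree at most $N$. It depends continuously on $Q$, and $\widehat P=R$. Hence no $Q$ close enough to $P$ attains its supremum over $F_i$. By Lemma~\ref{lem:attain}(a), no $Q$ close enough to $P$ attains its norm.
\end{proof}

\section{The Bishop-Phelps theorem for multilinear forms}\label{sec:multilinear}

We keep the space $X$ and the notation of Section~\ref{sec:polynomials}. The multilinear counterpart of Theorem~\ref{thm:pol} reads as follows.

\begin{theorem}\label{thm:mult}
\begin{itemize}
\item[(a)] If all the blocks are pointed, then $X$ has property $\alpha$.
\item[(b)] Suppose that, for every block which is not pointed, $E_i$ has an upper $q$-estimate for some $q>N$. Then $N\in\Mult(X)$.
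\item[(c)] Suppose that there are $i_1,\dots,i_k\in I$ and a continuous $k$-linear form $R$ on $\prod_lE_{i_l}$ such that no multiaffine function which is close enough to $R$ attains its supremum over $\prod_lG_{i_l}$. Then $k\notin\Mult(X)$.
\end{itemize}
\end{theorem}

For the proof we cut the generating set of $B_X$ into uniformly separated pieces. We call the following sets \emph{cells}:
\begin{itemize}
\item the singletons $\{\frac34w+e_j\}$, where $j\in\N$ and $w\in\{w_j,-w_j\}$;
\item the singletons $\{u_i+\kappa g_j\}$, where $(E_i,G_i)$ is pointed and $(g_j)$ is a fixed sequence for this block as in Definition~\ref{def:block};
\item the sets $F_i$, where $(E_i,G_i)$ is not pointed.
\end{itemize}
The ball $B_X$ is the closed absolutely convex hull of the union of the cells.

\begin{lemma}\label{lem:cells}
There is $\varrho<1$ such that every cell $S$ admits a functional $f_S\in S_{X^*}$ with $f_S=1$ on $S$ and $|f_S|\leq\varrho$ on all other cells.
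\end{lemma}

\begin{proof}
Put $\varrho=(1+\kappa/6)/(1+\kappa/3)$, so that $3/4<\varrho<1$. For $S=F_i$ we take $f_S=u_i^*$.

For $S=\{\frac34w+e_j\}$, choose $i$ with $|u_i^*(w)|=1$ and take
\[
f_S=\tfrac23\,u_i^*(w)\,u_i^*+\tfrac12\,e_j^*.
\]
This functional is $1$ on $S$ and $0$ at $-\frac34w+e_j$. Its absolute value is at most $2/3$ on the remaining cells.

For $S=\{u_i+\kappa g_j\}$, consider $u_i^*+\frac13g_j^*\circ\Theta_i$. Its value on $S$ is $1+\kappa/3$. On the other cells contained in $F_i$ its values lie in $[1,1+\kappa/6]$. It vanishes on $F_{i'}$ for $i'\neq i$, and at the vertices its absolute value is at most $\frac34\cdot\frac43=1$. Dividing by $1+\kappa/3$ gives $f_S$.

In all three cases $\|f_S\|=1$, because the cells generate $B_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
(a) All the cells are singletons, so this is Lemma~\ref{lem:cells}.

(b) We begin with the perturbation which is standard for property $\alpha$ \cite{Sch,AFW}. The norm of an $N$-linear form is the supremum of its absolute value over all products of $N$ cells. Let $\Phi\in\mathcal{L}(^NX)$ have norm one and let $\eps>0$. Replacing $\Phi$ by $-\Phi$ if necessary, we find cells $S_1,\dots,S_N$ such that the supremum of $\Phi$ over $\Sigma=S_1\times\dots\times S_N$ exceeds $1-\eps(1-\varrho)$. Put
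\[
\Psi_0=\Phi+\eps f_{S_1}\otimes\dots\otimes f_{S_N}.
\]
Then $\sup_\Sigma|\Psi_0|>1+\eps\varrho$, while $|\Psi_0|\leq1+\eps\varrho$ on every other product of cells. Hence $\|\Psi\|=\sup_\Sigma|\Psi|$ for every $\Psi$ close enough to $\Psi_0$.

If $S_l$ is a singleton, let $\rho^l$ be a bounded projection of $X$ onto its linear span, and put $\rho^l_n=\rho^l$. Otherwise $S_l=F_i$ for a block which is not pointed. In this case, let $\rho^l$ be the coordinate projection onto $\R u_i\oplus E_i$, and put $\rho_n^l=(\Id\oplus\pi_n)\rho^l$. In both cases $\rho^l_n(S_l)$ is a compact subset of $S_l$. Also, under an equivalent norm, the range of $\rho^l$ is a sequence space with an upper $q_l$-estimate for some $q_l>N$. By Lemma~\ref{lem:upper}(b), the forms
\[
\Psi_n=\Psi_0+\Psi_0\circ(\rho_n^1,\dots,\rho_n^N)-\Psi_0\circ(\rho^1,\dots,\rho^N)
\]
converge to $\Psi_0$. The form $\Psi_n$ takes the same values on $\Sigma$ as on its compact subset $\prod_l\rho^l_n(S_l)$. So $\Psi_n$ attains its norm for large $n$, and $\|\Psi_n-\Phi\|\to\eps$.

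(c) Put $\Phi=u_{i_1}^*\otimes\dots\otimes u_{i_k}^*+\lambda\,R\circ(\Theta_{i_1},\dots,\Theta_{i_k})$, where $\lambda>0$ is so small that the second summand has norm less than $1/(9k)$. For $\Psi\in\mathcal{L}(^kX)$, the multiaffine function
\[
\widehat\Psi(z_1,\dots,z_k)=\frac{\Psi(u_{i_1}+\kappa z_1,\dots,u_{i_k}+\kappa z_k)-1}{\lambda\kappa^k}
\]
depends continuously on $\Psi$, and $\widehat\Phi=R$. Hence no $\Psi$ close enough to $\Phi$ attains its supremum over $\prod_lF_{i_l}$. By Lemma~\ref{lem:attain}(b), no $\Psi$ close enough to $\Phi$ attains its norm.
\end{proof}

It remains to choose the blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A=\N$ and $m=\infty$, take $X=\ell_1$. It has property $\alpha$ and the Radon-Nikod\'ym property, so $\Pol(X)=\Mult(X)=\N$ by \cite{AFW,CK}.

In all other cases, form the following nonempty family. For every $N\in\N\setminus A$, take the block given by Theorem~\ref{thm:polblock}. If $m<\infty$, add the blocks given by Theorem~\ref{thm:multblock} for $k=m+1$. Let $X$ be the associated space.

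If $M\in A$, all these blocks are $M$-regular, and $M\in\Pol(X)$ by Theorem~\ref{thm:pol}(a). If $N\notin A$, then $N\notin\Pol(X)$ by Theorem~\ref{thm:pol}(b). Thus $\Pol(X)=A$.

If $m=\infty$, all the blocks are pointed. Then $X$ has property $\alpha$ and $\Mult(X)=\N$, by parts (a) and (b) of Theorem~\ref{thm:mult}. If $m<\infty$, every block is pointed or has an upper $q$-estimate with $q>m$. So $\{1,\dots,m\}\subset\Mult(X)$ by part (b), and $m+1\notin\Mult(X)$ by part (c). Proposition~\ref{prop:segment} now gives $\Mult(X)=\{1,\dots,m\}$.
\end{proof}

\end{document}
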